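\documentclass[letterpaper,12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,bm,cite}
\usepackage[title]{appendix}

\newtheorem{Theo}{Theorem}
\newtheorem{Lem}{Lemma}
\newtheorem{Cor}{Corollary}
\allowdisplaybreaks

\def\X{\mathbf{X}}
\def\Y{\mathbf{Y}}
\def\Z{\mathbf{Z}}
\def\N{\mathbf{N}}
\def\H{\mathbf{H}}
\def\G{\mathbf{G}}
\def\bb{\mathbf{b}}
\def\hh{\mathbf{h}}
\def\uu{\mathbf{u}}
\def\vv{\mathbf{v}}
\def\tX{\tilde{\mathbf{X}}}
\def\D{\mathcal{D}}
\def\R{\mathbb{R}}

\title{Secrecy in MIMO Networks with No CSIT\\ of a Slowly Fading Eavesdropper}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider one-hop multiple-input multiple-output (MIMO) networks with any number of transmitters and receivers and any set of unicast and multicast messages. Each transmitter has $N$ antennas, each receiver has a multiple of $N$, and an eavesdropper has $K$. The legitimate channels are fast fading and known. The eavesdropper's channel is constant for $T$ slots, and there is no channel state information at the transmitters (CSIT) about it. We determine the entire secure degrees of freedom (s.d.o.f.) region, over all codes, for a static eavesdropper and any secrecy outage probability in $(0,1)$. We also show that the regions for finite $T$ converge to it. For the $M$-user multiple access wiretap channel with an $N$-antenna receiver and $K\le MN$, the sum s.d.o.f.\ is $\frac{MN(MN-K)}{M(MN-K)+K}$. For $M=2$, this equals an upper bound that Mukherjee and Ulukus derived for $T=1$. When $K=N$, and in particular in every single-antenna network, our region is also the region with full eavesdropper CSIT. In these networks, the losses known to result from missing eavesdropper CSIT vanish when the eavesdropper fades slowly.
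\end{abstract}

\section{Introduction}
We study a MIMO network in which $M$ transmitters with $N$ antennas each send confidential messages to $L$ receivers, while an eavesdropper with $K$ antennas listens. The multiple access wiretap channel (MAC-WT), the wiretap channel with a helper (WTH), the interference channel and the X network are special cases. The legitimate gains change independently from slot to slot and are known at the legitimate terminals. The eavesdropper's gains are unknown to the transmitters and stay constant over blocks of $T$ slots. We ask how many s.d.o.f.\ are lost because these gains are unknown.

The existing answers let all links vary on the same time scale, and they show a loss. With single antennas, the sum s.d.o.f.\ of the MAC-WT falls from $\frac{M(M-1)}{M(M-1)+1}$ to $\frac{M-1}{M}$, so all users but one might as well be helpers \cite{mxu}. Mukherjee and Ulukus \cite{mu} found the same collapse for two $N$-antenna users and $T=1$. The sum s.d.o.f.\ is then $\frac12(2N-K)$ for $K\le N$. For $N\le K\le 2N$ they give the same value for linear codes, and the upper bound $\min\big(\frac N2,\frac{2N(2N-K)}{4N-K}\big)$ for general codes. These results do not cover an eavesdropper whose channel is the slower one, such as a fixed device overhearing the uplink to a moving receiver.

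We solve that case for all numbers of users and all message sets. The s.d.o.f.\ region against a static eavesdropper is an explicit polytope, and it is also the limit of the regions for finite $T$. The collapse of the MAC-WT to the WTH disappears, and the expression $\frac{2N(2N-K)}{4N-K}$ becomes the exact two-user sum s.d.o.f.\ for every $K\le 2N$. When $K=N$, knowing the eavesdropper's channel does not enlarge the region at all.

A small example shows the mechanism. Take two users, $N=K=1$ and $T=3$. Let $h_i=h_i(t)$ be the legitimate gains, $g_i$ the eavesdropper's gains, $v_i$ information symbols and $u_i$ artificial noise symbols. For three slots, the users send $X_1=h_1v_1+h_2u_1$ and $X_2=h_2v_2+h_1u_2$. Up to additive noise, the receiver and the eavesdropper observe
\begin{align}
Y&=h_1^2v_1+h_2^2v_2+h_1h_2(u_1+u_2),\\
Z&=h_1(g_1v_1+g_2u_2)+h_2(g_2v_2+g_1u_1).
\end{align}
The receiver solves three generic equations for $v_1$, $v_2$ and $u_1+u_2$. The eavesdropper learns only two masked sums. This yields $\frac23$ s.d.o.f.\ instead of $\frac12$. It is the alignment pattern of \cite{xu-onehop}, obtained here without knowing $g_1$ and $g_2$.

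In the general scheme, every antenna sends a random polynomial whose values at certain points are its information symbols. A constant channel turns these into $K$ polynomials of bounded degree, which the artificial noise masks completely. A receiver could read off its symbols as residues if each link gain were a rational function of time with suitable poles. We show that generic fading can emulate such gains without disturbing the structure at the eavesdropper.

The converse rests on redrawing a single gain of the eavesdropper. The new antenna output is as informative as the old one, and the difference of the two reveals the input of one transmit antenna. Hence her uncertainty about any transmit antenna is at most what her least useful antenna adds to her other antennas. This argument needs no independence across time, so it applies to a static eavesdropper.

\emph{Related Work:} The MAC-WT and cooperative jamming originate in \cite{tekin}. With full CSIT, the single-antenna sum s.d.o.f.\ and regions are found in \cite{xu-onehop,xu-region}, and the two-transmitter MIMO models are solved in \cite{nafea,mu-full}. The closest works without eavesdropper CSIT are \cite{mxu,mu}. Their converses use the aligned image sets method \cite{ais}, which we do not need. Our converse includes forms of the secrecy penalty and helper lemmas of \cite{xu-onehop} and of the X network bound of \cite{cj-x}. The redrawing step refines the antenna symmetry argument used in \cite{mu}. An arbitrarily varying eavesdropper, which is stronger than ours, is treated in \cite{hky}.

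That unequal coherence patterns permit alignment without CSIT is an idea of Jafar \cite{blind}. It is applied in \cite{kpys} to a single-user wiretap channel with staggered block fading, and in \cite{wang} to confidential messages with reconfigurable antennas. Our scheme also borrows polynomial secret sharing from \cite{shamir}, the separation of poles from polynomials in cross subspace alignment \cite{csa}, and the monomial precoders of \cite{cj-ic}.

\section{System Model}
We write $[n]=\{1,\ldots,n\}$ and $(x)^+=\max(x,0)$. All signals are real.

\subsection{Channels and Messages}
Transmitter $i\in[M]$ has $N$ antennas and input $\X_i(t)$. Receiver $j\in[L]$ has $N_j=r_jN$ antennas, where $r_j$ is a positive integer. The eavesdropper has $K\ge1$ antennas. With $\X(t)\in\R^{MN}$ denoting the stacked inputs, the outputs are
\begin{align}
\Y_j(t)=\H_j(t)\X(t)+\N_j(t),\qquad \Z(t)=\G(t)\X(t)+\N_0(t).
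\end{align}
The noises are independent, white and standard Gaussian. We index transmit antennas by $c\in[MN]$ and eavesdropper antennas by $a\in[K]$, and write $\G=(g_{ac})$.

The collection $\H(t)$ of the $J=MN\sum_jN_j$ legitimate gains is i.i.d.\ over time and is revealed to all terminals at time $t$. The matrix $\G(t)$ is independent of the legitimate gains. It is constant on consecutive blocks of $T$ slots and i.i.d.\ across blocks. For $T=\infty$ it is drawn only once. The eavesdropper knows it, while the legitimate terminals know only its law. The entries of $\H(t)$ have a bounded joint density with bounded support, and so do the entries of $\G(t)$. The entries need not be independent or identically distributed.

There are finitely many independent uniform messages $W_m$, with rates $\rho_m$. Each is known at one transmitter and wanted by a nonempty set of receivers. Let $\mathcal M_i$ index the messages of transmitter $i$, and let $\mathcal M_{ji}\subseteq\mathcal M_i$ index those wanted by receiver $j$. A transmitter with no message is a helper. Each input is a function of the transmitter's messages, its private randomness and the legitimate gains revealed so far. It satisfies $\frac1n\sum_{t=1}^nE\|\X_i(t)\|^2\le P$.

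\subsection{Secrecy and Secure Degrees of Freedom}
Let $W$ denote all the messages. For finite $T$, a rate tuple is achievable if there are codes of length $n\to\infty$ with vanishing error probability and
\begin{align}
\tfrac1nI(W;\Z^n|\H^n,\G^n)\le\epsilon_n,\qquad \epsilon_n\to0.
\end{align}
For $T=\infty$, we fix an outage probability $p_{\rm out}\in(0,1)$. We require $\frac1nI(W;\Z^n|\H^n,\G=G)\le\epsilon_n$ for all $G$ in a set of probability at least $1-p_{\rm out}$.

The s.d.o.f.\ region $\D_T$ is the closure of the set of tuples $\delta_m=\lim_{P\to\infty}\rho_m/(\frac12\log P)$ arising from achievable rates. We put
\begin{align}
d_i=\sum_{m\in\mathcal M_i}\delta_m,\qquad d_{ji}=\sum_{m\in\mathcal M_{ji}}\delta_m,\qquad d_s=\sum_m\delta_m.
\end{align}
The rates $R_i$ and $R_{ji}$ are the corresponding sums of the $\rho_m$.

\section{Main Results}
Let $\D$ be the polytope of nonnegative tuples $(\delta_m)$ for which there exist $\lambda\in[0,1]$ and $x_1,\ldots,x_M$ such that
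\begin{align}
d_i\le x_i&\le N\lambda, && i\in[M],\label{eq:D1}\\
\sum_{i=1}^M(x_i-d_i)&\ge K\lambda,\label{eq:D2}\\
\sum_{i=1}^Md_{ji}+\sum_{i\in S}(x_i-d_{ji})&\le N_j, && j\in[L],\ S\subseteq[M],\ |S|\le r_j.\label{eq:D3}
\end{align}
Here $\lambda$ is the fraction of signal space that each eavesdropper antenna can see, and $x_i$ is the dimension of the signal of transmitter $i$. Condition \eqref{eq:D2} asks the artificial noise to fill the eavesdropper's space. Condition \eqref{eq:D3} asks desired signals and interference to fit at receiver $j$. If $K\ge MN$, then $\D=\{0\}$.

\begin{Theo}\label{th:main}
With no eavesdropper CSIT, $\D_\infty=\D$ for every $p_{\rm out}\in(0,1)$. For finite $T$,
\begin{align}
\big(1-CT^{-1/J}\big)^+\,\D\ \subseteq\ \D_T\ \subseteq\ \D,
\end{align}
where $C$ depends only on the antenna numbers and the message set.
\end{Theo}

The static scheme gives more than the outage guarantee. For any compact set $\mathcal G$ of matrices whose $K\times K$ minors are all nonzero, one code is secure for every $G\in\mathcal G$. This holds even if the eavesdropper has no noise.

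\begin{Cor}\label{cor}
Let $K\le MN$. For $T=\infty$, and in the limit $T\to\infty$, the optimal sum s.d.o.f.\ is as follows. Receivers have $N$ antennas unless stated otherwise.
\begin{align}
&\text{MAC-WT, $rN$ receive antennas, $r\le M$:}&& \frac{rMN(MN-K)}{M(MN-K)+rK}\label{eq:mac}\\
&\text{interference channel, $L=M\ge2$:}&& \frac{MN(MN-K)}{2MN-K}\label{eq:ic}\\
&\text{$M\times L$ X network:}&& \frac{LMN(MN-K)}{(M-1)(MN-K)+LMN}\label{eq:x}\\
&\text{WTH, $M=2$:}&& \frac{N(2N-K)}{2N+\min(0,N-K)}\label{eq:wth}
\end{align}
\end{Cor}

To prove the corollary, put $\theta=K/(MN)$ and $x_s=\sum_ix_i$. Conditions \eqref{eq:D1} and \eqref{eq:D2} imply
\begin{align}
d_s\le(1-\theta)x_s.\label{eq:theta}
\end{align}
Now average \eqref{eq:D3}. For the MAC-WT, the sets with $|S|=r$ give $d_s+\frac rM(x_s-d_s)\le rN$. For the interference channel, the sets $S=\{i\}$ with $i\ne j$ give $d_s+x_s\le MN$. For the X network, all pairs $(j,\{i\})$ give $(M-1)d_s+Lx_s\le LMN$. Together with \eqref{eq:theta}, these yield \eqref{eq:mac}--\eqref{eq:x} as upper bounds. They are attained by equal $\delta_m$ with $x_i=N\lambda$ and $d_i=(1-\theta)N\lambda$. We choose $\lambda$ to make the averaged inequality tight, and $\lambda\le1$ in each case.

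For the WTH, $d_2=0$, so $d_s\le(N-K)\lambda+x_2$ and $x_2\le N-d_s$. Using $\lambda\le1$ for $K\le N$, and $\lambda\ge x_2/N$ for $K\ge N$, gives the bound \eqref{eq:wth}. It is attained by $(\lambda,x_1,x_2)=(1,N,K/2)$ in the first case. In the second, it is attained by $\lambda=N/(3N-K)$ and $x_1=x_2=N\lambda$.

The next theorem identifies cases in which eavesdropper CSIT brings no gain.

\begin{Theo}\label{th:csit}
Suppose that the transmitters know all gains, including the eavesdropper's, in advance. If $K=N$, the s.d.o.f.\ region is contained in $\D$ for every $T$. If $N$ divides $K$ and $K\le MN$, the values \eqref{eq:mac}--\eqref{eq:x} remain upper bounds on the sum s.d.o.f.
\end{Theo}

The general scheme needs long blocks. For the two-user model of \cite{mu}, short blocks suffice if the legitimate channel is known slightly ahead, as when the slots are subcarriers.

\begin{Theo}\label{th:short}
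Consider the two-user MAC-WT with an $N$-antenna receiver, $K<2N$ and no eavesdropper CSIT. Let $T$ be a multiple of $4N-K$. Suppose that the legitimate gains of each group of $4N-K$ slots are known at its start. Then the optimal sum s.d.o.f.\ is $\frac{2N(2N-K)}{4N-K}$.
\end{Theo}

\begin{table}[t]
\centering\small
\renewcommand{\arraystretch}{1.6}
\begin{tabular}{|l|c|c|c|}
\hline
Model & No CSIT, $T=1$ & No CSIT, $T=\infty$ & Full CSIT\\ \hline
MAC-WT, $N=K=1$ & $\frac{M-1}{M}$ & $\frac{M(M-1)}{M(M-1)+1}$ & $\frac{M(M-1)}{M(M-1)+1}$\\ \hline
Interference, $N=K=1$ & $\frac{M-1}{2}$ & $\frac{M(M-1)}{2M-1}$ & $\frac{M(M-1)}{2M-1}$\\ \hline
Two-user MAC-WT, $K\le N$ & $\frac{2N-K}{2}$ & $\frac{2N(2N-K)}{4N-K}$ & $\min\big(N,\frac{2(2N-K)}{3}\big)$\\ \hline
Two-user MAC-WT, $K\ge N$ & $\frac{2N-K}{2}$ (linear) & $\frac{2N(2N-K)}{4N-K}$ & $\min\big(\frac{2N}{3},2N-K\big)$\\ \hline
WTH, $K\ge N$ & $\frac{2N-K}{2}$ (linear) & $\frac{N(2N-K)}{3N-K}$ & $\min\big(\frac N2,2N-K\big)$\\ \hline
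\end{tabular}
\caption{Sum s.d.o.f., with $K\le2N$ in the last three rows. The $T=1$ column is from \cite{mxu,mu}, and the last column is from \cite{xu-onehop,xu-region,mu-full,nafea}. The $T=\infty$ column follows from Corollary~\ref{cor}.}
\label{tab}
\end{table}

Table~\ref{tab} compares these values with earlier results. The two-user MAC-WT is strictly better than the WTH for every $0<K<2N$. The WTH itself exceeds $\frac12(2N-K)$ for $N<K<2N$. In large networks secrecy becomes almost free. If the eavesdropper has a fixed fraction $\theta<1$ of the total number of transmit antennas, then \eqref{eq:mac} with $r=1$ tends to $N$ as $M\to\infty$. Even against $M-1$ eavesdropper antennas, $M$ single-antenna users deliver $\frac{M}{2M-1}>\frac12$ s.d.o.f.\ to a single-antenna receiver.

\section{Proof of Theorem \ref{th:main}}
We first give the achievable scheme, and then a converse that is valid for every $T$.

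\subsection{Achievable Scheme}\label{sec:ach}
We may assume $K<MN$. The feasible triples $((\delta_m),(x_i),\lambda)$ form a polytope with rational vertices. By time sharing, it suffices to treat a vertex. Choose a positive integer $Q$, the same for all vertices, such that $Q\lambda$, $Qx_i/N$ and $Q\delta_m/N$ are integers. For an antenna $c$ of transmitter $i$, set
\begin{align}
\ell=Q\lambda,\qquad k_c=\frac{Qx_i}{N},\qquad u_c=\frac{Q(x_i-d_i)}{N},\qquad p_{jc}=\frac{Qd_{ji}}{N}.
\end{align}
Then $0\le u_c\le k_c\le\ell\le Q$ and $\sum_cu_c\ge K\ell$.

Let $e_j$ be the $r_j$th largest of the $M$ numbers $Q(x_i-d_{ji})/N$, with $e_j=0$ if $r_j>M$. Put $q_{jc}=(k_c-e_j)^+$, so that $q_{jc}\le Q-e_j$. Let $S$ consist of the $\min(r_j,M)$ transmitters with the largest values of $x_i-d_{ji}$. Since $\max(p_{jc},q_{jc})=p_{jc}+(k_c-p_{jc}-e_j)^+$, condition \eqref{eq:D3} gives
\begin{align}
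N_je_j+\sum_c\max(p_{jc},q_{jc})=Q\sum_id_{ji}+Q\sum_{i\in S}(x_i-d_{ji})\le N_jQ.\label{eq:count}
\end{align}

The scheme uses the following distinct real numbers, which we call its \emph{points}. There are $Q$ evaluation points $\tau_1,\ldots,\tau_Q$. In addition, each antenna $c$ of transmitter $i$ has
\begin{itemize}
\item $Q\delta_m/N$ message points for each $m\in\mathcal M_i$;
\item $\ell-k_c$ null points;
\item $(q_{jc}-p_{jc})^+$ auxiliary points for each receiver $j$.
\end{itemize}

\subsubsection{Polynomial Signals}
Let $O_c$ be the set of message points and null points of antenna $c$, so $|O_c|=\ell-u_c$. Let $\pi_c(\tau)=\prod_{\omega\in O_c}(\tau-\omega)$, and let $L_\omega$ be the Lagrange basis polynomials for the nodes $O_c$. Antenna $c$ forms
\begin{align}
s_c(\tau)=\sum_{\text{message points }\omega\text{ of }c}v_\omega L_\omega(\tau)+\pi_c(\tau)\eta_c(\tau).\label{eq:sig}
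\end{align}
The $v_\omega$ are information symbols. The polynomial $\eta_c$ has degree less than $u_c$, and its coefficients are artificial noise symbols. Thus $\deg s_c<\ell$, $s_c(\omega)=v_\omega$ at message points, and $s_c$ vanishes at null points.

Stack all information symbols in $\vv$ and all artificial noise symbols in $\uu$. For a fixed matrix $G$, the $K\ell$ coefficients of the polynomials $\sum_cg_{ac}s_c$, $a\in[K]$, form a vector
\begin{align}
\Gamma_v(G)\vv+\Gamma_u(G)\uu,\label{eq:gamma}
\end{align}
where both matrices are linear in $G$.

\begin{Lem}\label{lem:eve}
Let $\mathcal G$ be a compact set of $K\times MN$ matrices whose $K\times K$ minors are all nonzero. For all choices of points in some nonempty open set, $\Gamma_u(G)$ has full row rank for every $G\in\mathcal G$.
\end{Lem}
The proof is in Appendix~\ref{app:eve}.

\subsubsection{Decoding over a Designed Channel}
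Let $P_{jc}$ consist of the message points of antenna $c$ that receiver $j$ wants, together with the auxiliary points for the pair $(j,c)$. Then $|P_{jc}|=\max(p_{jc},q_{jc})$. Split $P_{jc}$ into disjoint sets $P'_{jc}$ and $P''_{jc}$ with $|P'_{jc}|=q_{jc}$. Let $f_{jc}$ be the monic polynomial whose roots are the points of $P'_{jc}$, and let $\phi_c$ be the monic polynomial whose roots are the null points of $c$. Define the designed channel from antenna $c$ to receiver $j$ as
\begin{align}
\hh_{jc}(\tau;\bb)=\frac{1}{\phi_c(\tau)f_{jc}(\tau)}\Bigg(\bb_{jc}+\sum_{\omega\in P''_{jc}}\frac{\bm\beta_{j\omega}}{\tau-\omega}\Bigg)\in\R^{N_j}.\label{eq:design}
\end{align}
Here $\bb=(\bb_{jc})\in\R^J$ is a variable, and the $\bm\beta_{j\omega}\in\R^{N_j}$ are constants.

\begin{Lem}\label{lem:bob}
For almost every choice of points, there are constants $\bm\beta_{j\omega}$ such that the following holds for almost every $\bb$ and every $j$. If polynomials $s_c$ of the form \eqref{eq:sig} satisfy
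\begin{align}
\sum_c\hh_{jc}(\tau_k;\bb)s_c(\tau_k)=\mathbf 0\quad\text{for all }k\in[Q],
\end{align}
then each $s_c$ vanishes on $P_{jc}$.
\end{Lem}
The proof is in Appendix~\ref{app:bob}.

For $T=\infty$, take a set $\mathcal G$ as in Lemma~\ref{lem:eve} with probability at least $1-p_{\rm out}$. It exists because $\G$ has a density. For finite $T$, let $\mathcal G$ be a single matrix with nonzero $K\times K$ minors. Fix points and constants for which both lemmas hold. They do not depend on $P$.

\subsubsection{Emulating the Designed Channel}
Fix an integer $\nu\ge1$. A \emph{frame} consists of $Q(\nu+1)^J$ slots inside one coherence block of the eavesdropper. We assign $(\nu+1)^J$ of them to each evaluation point. In a slot $t$ assigned to $\tau_k$, define $\bb(t)$ by the equations
\begin{align}
\hh_{jc}(\tau_k;\bb(t))=\text{column $c$ of }\H_j(t)\quad\text{for all }j,c.
\end{align}
By \eqref{eq:design}, $\bb(t)$ is an invertible affine function of $\H(t)$. So the $\bb(t)$ are bounded, independent and have densities.

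For each multi-index $\mu\in\{0,\ldots,\nu-1\}^J$, antenna $c$ forms a polynomial $s_{c,\mu}$ as in \eqref{eq:sig}, with fresh symbols. Let $\bb^\mu$ denote the monomial with exponents $\mu$. In a slot $t$ assigned to $\tau_k$, the antenna sends
\begin{align}
X^{(c)}(t)=\sum_\mu\bb(t)^\mu s_{c,\mu}(\tau_k).\label{eq:tx}
\end{align}
This uses only the current legitimate gains.

The noiseless output of receiver $j$ in that slot is $\mathbf y_{jk}(\bb(t))$, where
\begin{align}
\mathbf y_{jk}(\bb)=\sum_c\hh_{jc}(\tau_k;\bb)\sum_\mu\bb^\mu s_{c,\mu}(\tau_k).
\end{align}
This is a polynomial of degree at most $\nu$ in each of the $J$ variables. Almost surely, such polynomials are determined by their values at the $(\nu+1)^J$ samples $\bb(t)$.

Suppose that all noiseless outputs of receiver $j$ in the frame are zero. Then $\mathbf y_{jk}\equiv\mathbf 0$ for every $k$. Apply Lemma~\ref{lem:bob} to the polynomials $\sum_\mu\bb^\mu s_{c,\mu}$, which have the form \eqref{eq:sig}. We get $\sum_\mu\bb^\mu s_{c,\mu}(\omega)=0$ for every $\omega\in P_{jc}$ and almost every $\bb$. Hence $s_{c,\mu}(\omega)=0$ for all $\mu$, so every symbol wanted by receiver $j$ is zero. By linearity, the wanted symbols are almost surely a linear function of the noiseless outputs.

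The eavesdropper's gains are constant during the frame, so her noiseless output is
\begin{align}
\sum_cg_{ac}X^{(c)}(t)=\sum_\mu\bb(t)^\mu\Big(\sum_cg_{ac}s_{c,\mu}\Big)(\tau_k).
\end{align}
Given the gains, it depends on the symbols only through the vectors \eqref{eq:gamma}, one for each $\mu$.

\subsubsection{Secure Rates}\label{sec:rates}
Let the artificial noise symbols be i.i.d.\ $\mathcal N(0,\alpha P)$, and give the information symbols the same power. All coefficients in \eqref{eq:tx} are bounded, so a small constant $\alpha>0$ meets the power constraint.

Let $\sigma$ be the largest norm of the receivers' linear decoding maps. It depends only on the legitimate gains and is finite almost surely. After decoding, and adding noise if needed, each receiver sees each of its symbols in independent $\mathcal N(0,\sigma^2)$ noise.

When $\Gamma_u$ has full row rank, put $\Psi=\Gamma_u^T(\Gamma_u\Gamma_u^T)^{-1}\Gamma_v$. Then \eqref{eq:gamma} equals $\Gamma_u(\Psi\vv+\uu)$. For any $\kappa\ge1+\|\Psi\|$, the vector $\Psi\vv+\uu$ can be simulated from $\vv+\mathcal N(\mathbf 0,\alpha P\kappa^{-2}\mathbf I)$. To do so, multiply by $\Psi$ and add Gaussian noise of covariance $\alpha P(\mathbf I-\kappa^{-2}\Psi\Psi^T)$. So the eavesdropper is degraded with respect to a \emph{virtual eavesdropper} that knows the gains and sees every information symbol in independent noise of variance $\alpha P/\kappa^2$.

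For $T=\infty$, take the constant $\kappa=1+\max_{G\in\mathcal G}\|\Psi(G)\|$. One virtual eavesdropper then dominates every $G\in\mathcal G$. For finite $T$, use one frame per block and take $\kappa=1+\|\Psi(\G)\|$. The polynomial $\det(\Gamma_u\Gamma_u^T)$ in $G$ is nonzero by Lemma~\ref{lem:eve}. The logarithm of the modulus of a nonzero polynomial is locally integrable, so $E\log\kappa<\infty$.

Each message now has its own wiretap channel, memoryless from frame to frame, with $Q\delta_m\nu^J$ input symbols per frame. We use the wiretap coding theorem \cite{ck}, in its form with continuous alphabets and a cost constraint \cite{bl}. It states that for any input $V$ meeting the constraint, every rate below $I(V;Y)-I(V;Z)$ is achievable with vanishing error probability and leakage rate. Here $Y$ and $Z$ are the two outputs, including the gains known at each. Gaussian inputs give a secure rate per symbol of
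\begin{align}
\tfrac12E\log\big(1+\alpha P/\sigma^2\big)-\tfrac12E\log(1+\kappa^2)\ \ge\ \tfrac12\log P-o(\log P),
\end{align}
where the inequality follows from Fatou's lemma. We encode the messages independently. Given the gains, their virtual channels are independent, so the joint leakage is at most the sum of the individual leakages to the virtual eavesdropper.

For $T=\infty$, message $m$ obtains $\delta_m(\nu/(\nu+1))^J$ s.d.o.f. Letting $\nu\to\infty$ gives $\D\subseteq\D_\infty$. For finite $T$, let $C=2JQ^{1/J}$. We may assume $CT^{-1/J}<1$, and we take $\nu+1=\lfloor(T/Q)^{1/J}\rfloor\ge2$. Message $m$ then obtains
\begin{align}
\delta_m\frac{Q\nu^J}{T}\ \ge\ \delta_m\Big(\frac{\nu}{\nu+2}\Big)^J\ \ge\ \delta_m\big(1-CT^{-1/J}\big)
\end{align}
s.d.o.f. This proves the inner bounds of Theorem~\ref{th:main}.

\subsection{Converse}\label{sec:conv}
We allow the transmitters to know $\H^n$ in advance. For each $P$, take a code so long that the leakage and all Fano terms are at most $n$. If $T=\infty$, condition on the event that $\G$ is not in outage. This does not affect the legitimate terminals, and it multiplies the density of $\G$ by at most $1/(1-p_{\rm out})$. In all cases we then have $I(W;\Z^n|\Omega)\le n$, where $\Omega=(\H^n,\G^n)$.

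From now on we omit the superscript $n$ and the conditioning on $\Omega$. We write $A\lesssim B$ if $A\le B+C'n$ for a constant $C'$ that does not depend on $n$, $P$ or the code. Let $\mathbf W_i$ and $\mathbf W_{ji}$ be the messages indexed by $\mathcal M_i$ and $\mathcal M_{ji}$. Given $\Omega$, the pairs $(\mathbf W_i,\X_i)$ are independent.

An \emph{observation} $\mathcal A$ is a sequence $\mathbf A(t)\X(t)+\N_{\mathcal A}(t)$, where $\mathbf A(t)$ is determined by $\Omega$ and $\N_{\mathcal A}$ is its own standard Gaussian noise. Distinct observations are independent given $\X$. Therefore $I(\X;\mathcal B|\mathcal A)$ cannot increase when further observations are added to $\mathcal A$.

\begin{Lem}\label{lem:noise}
Let $\mathcal A$ and $\mathcal B$ be observations with matrices $\mathbf A(t)$ and $\mathbf B(t)$ and independent noises. Let $U$ and $V$ be collections of messages and inputs. Suppose that $(\mathbf B(t)-\mathbf C(t)\mathbf A(t))\X(t)$ is determined by $(V,\Omega)$, where $\mathbf C(t)$ is determined by $\Omega$ and $E\log(1+\|\mathbf C(t)\|)$ is bounded by a constant. Then
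\begin{align}
I(U;\mathcal B|\mathcal A,V)\lesssim0\qquad\text{and}\qquad I(U;\mathcal B|V)\lesssim I(U;\mathcal A|V).
\end{align}
\end{Lem}
The proof is in Appendix~\ref{app:noise}. The condition on $\mathbf C(t)$ holds for bounded matrices. By local integrability of $\log|\det|$, it also holds for the inverse of any fixed square submatrix of $\H_j(t)$ or $\G(t)$, and for products of such matrices.

Let $\tX$ be $\X$ plus fresh standard Gaussian noise. Write $\tX_i$ for its part at transmitter $i$ and $\tilde X^{(c)}$ for its entry at antenna $c$. Let $Z_a$ be the output of eavesdropper antenna $a$, and let $\Z_{-a}$ be her other outputs. Define
\begin{align}
\chi_i=I(\X_i;\tX_i),\qquad \zeta=I(\X;\Z),\qquad \Lambda=\min_{a\in[K]}I(\X;Z_a|\Z_{-a}).
\end{align}
The next lemma is the only step that uses the absence of eavesdropper CSIT.

\begin{Lem}[Redrawing a gain]\label{lem:redraw}
For every transmit antenna $c$, we have $I(\X;\tilde X^{(c)}|\Z)\lesssim\Lambda$.
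\end{Lem}
The proof is in Appendix~\ref{app:redraw}.

\subsubsection{Bounds from Secrecy}
The receivers together decode $\mathbf W_i$. Let $\X_{-i}$ denote the other inputs. Fano's inequality and Lemma~\ref{lem:noise} give
\begin{align}
nR_i\lesssim I(\mathbf W_i;\Y_1,\ldots,\Y_L|\X_{-i})\lesssim I(\mathbf W_i;\tX_i)\le\chi_i.\label{eq:c1}
\end{align}
Using secrecy, Lemma~\ref{lem:noise} and then \eqref{eq:c1}, we obtain
\begin{align}
\zeta\lesssim I(\X;\Z|W)\lesssim I(\X;\tX|W)=\sum_i\big(\chi_i-I(\mathbf W_i;\tX_i)\big)\lesssim\sum_i(\chi_i-nR_i).\label{eq:c2}
\end{align}
Secrecy also gives $I(\mathbf W_i;\tX_i)\lesssim I(\mathbf W_i;\tX_i|\Z)\le I(\X;\tX_i|\Z)$. Applying Lemma~\ref{lem:redraw} to the $N$ antennas of transmitter $i$, and using \eqref{eq:c1}, we get
\begin{align}
nR_i\lesssim N\Lambda.\label{eq:c3}
\end{align}

Next we claim that, for every $S\subseteq[M]$,
\begin{align}
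\sum_{i\in S}\chi_i\lesssim\zeta+(N|S|-K)\Lambda.\label{eq:c4}
\end{align}
By independence, the left side equals $I(\X;\tX_S|\X_{S^c})$.

Suppose first that $N|S|\le K$, and let $\Z'$ be the first $N|S|$ outputs of the eavesdropper. Given $\X_{S^c}$, they determine $\X_S$ up to noise by inversion of a square submatrix of $\G(t)$. So Lemma~\ref{lem:noise} gives
\begin{align}
\sum_{i\in S}\chi_i\lesssim I(\X;\Z'|\X_{S^c})\le I(\X;\Z').\label{eq:c4a}
\end{align}
In the chain rule for $\zeta$, each of the remaining $K-N|S|$ outputs contributes at least $\Lambda$. This proves \eqref{eq:c4} in this case.

Now suppose that $N|S|>K$, and let $\tX'$ consist of $N|S|-K$ entries of $\tX_S$. Given $\X_{S^c}$, the pair $(\Z,\tX')$ determines the other $K$ entries of $\X_S$ up to noise. Lemmas~\ref{lem:noise} and~\ref{lem:redraw} then give
\begin{align}
\sum_{i\in S}\chi_i\lesssim I(\X;\Z,\tX'|\X_{S^c})\le\zeta+I(\X;\tX'|\Z)\lesssim\zeta+(N|S|-K)\Lambda.
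\end{align}

\subsubsection{Bounds from Decoding}
Fix a receiver $j$ and a set $S$ with $|S|\le r_j$. Let $V_j=(\mathbf W_{j1},\ldots,\mathbf W_{jM})$. Fano's inequality and the power constraint give
\begin{align}
n\sum_iR_{ji}\lesssim I(\X;\Y_j)-I(\X;\Y_j|V_j)\lesssim N_j\frac n2\log P-I(\X;\Y_j|V_j,\X_{S^c}).
\end{align}
Since $N|S|\le N_j$, Lemma~\ref{lem:noise} yields
\begin{align}
I(\X;\Y_j|V_j,\X_{S^c})\gtrsim\sum_{i\in S}I(\X_i;\tX_i|\mathbf W_{ji})\ge\sum_{i\in S}(\chi_i-nR_{ji}).
\end{align}
Therefore,
\begin{align}
n\sum_iR_{ji}+\sum_{i\in S}(\chi_i-nR_{ji})\lesssim N_j\frac n2\log P.\label{eq:c5}
\end{align}

\subsubsection{Combining the Bounds}
Divide by $\frac n2\log P$. The power constraint keeps the normalized $\chi_i$, $\zeta$ and $\Lambda$ bounded. Along some sequence $P\to\infty$ they converge to limits $\bar x_i$, $z\le K$ and $\lambda\in[0,1]$. Put $x_i=\min(\bar x_i,N\lambda)$.

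Then \eqref{eq:c1} and \eqref{eq:c3} give \eqref{eq:D1}, and \eqref{eq:c5} gives \eqref{eq:D3}. Finally, let $S=\{i:\bar x_i>N\lambda\}$. By \eqref{eq:c2} and \eqref{eq:c4},
\begin{align}
\sum_i(x_i-d_i)=\sum_i(\bar x_i-d_i)-\sum_{i\in S}\bar x_i+N|S|\lambda\ \ge\ z-\sum_{i\in S}\bar x_i+N|S|\lambda\ \ge\ K\lambda.
\end{align}
This is \eqref{eq:D2}. Since $\D$ is closed, $\D_T\subseteq\D$ for every $T$, and Theorem~\ref{th:main} is proved.

\section{Proofs of Theorems \ref{th:csit} and \ref{th:short}}
\subsection{Full Eavesdropper CSIT}
With full CSIT, the pairs $(\mathbf W_i,\X_i)$ are still independent given $\Omega$. For $T=\infty$, conditioning on no outage increases the power and the error probability by at most the factor $1/(1-p_{\rm out})$. So \eqref{eq:c1}, \eqref{eq:c2}, \eqref{eq:c4a} and \eqref{eq:c5}, which do not use Lemma~\ref{lem:redraw}, remain valid. In the limit, $d_i\le\bar x_i$, condition \eqref{eq:D3} holds with $x_i=\bar x_i$, and
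\begin{align}
\sum_{i\in S}\bar x_i\le z\le\sum_i(\bar x_i-d_i)\qquad\text{whenever }N|S|=K.
\end{align}
If $K=N$, the choice $\lambda=z/N$ satisfies \eqref{eq:D1} and \eqref{eq:D2}. If $N$ divides $K$, averaging over $S$ gives \eqref{eq:theta}. The upper bounds \eqref{eq:mac}--\eqref{eq:x} used only \eqref{eq:theta} and \eqref{eq:D3}. This proves Theorem~\ref{th:csit}.

\subsection{Short Blocks for Two Users}
The converse in Section~\ref{sec:conv} allows advance knowledge of $\H^n$, so only achievability remains. Use the parameters of Section~\ref{sec:ach} with $Q=4N-K$, $\ell=k_c=2N$, $u_c=e_1=K$ and $p_{1c}=q_{1c}=2N-K$. There are no null or auxiliary points, and every $P''_{1c}$ is empty. Fix points for which Lemmas~\ref{lem:eve} and~\ref{lem:bob} hold.

Let $\mathcal V$ be the space of $N$-tuples of polynomials of degree less than $2N$, with the Euclidean norm on coefficients. Each transmitter picks an element of $\mathcal V$ and sends its values at $\tau_1,\ldots,\tau_Q$ in $Q$ slots. For legitimate gains $H$ over these slots, let $\Phi_H:\mathcal V\times\mathcal V\to\R^{NQ}$ be the noiseless map to the receiver.

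Call $H$ \emph{regular} if $\Phi_H$ is onto and both users' channel matrices are invertible in every slot. For regular $H$, the kernel of $\Phi_H$ has dimension $4N^2-NQ=NK$. Since $Q\ge2N$, the map $\Phi_H$ is injective on each factor. So the projection $\mathcal U_i(H)$ of the kernel to factor $i$ also has dimension $NK$.

Transmitter $i$ sends artificial noise along an orthonormal basis of $\mathcal U_i(H)$. It sends $N(2N-K)$ information symbols along an orthonormal basis of the orthogonal complement. If the noiseless output is zero, each signal lies in $\mathcal U_i(H)$, so all information symbols are zero. Thus the receiver can decode linearly.

Define $\Gamma_u$ and $\Gamma_v$ as in \eqref{eq:gamma}, using these bases. The orthogonal projectors onto $\mathcal U_i(H)$ are rational functions of $H$ on the regular set. Hence $\Delta(G,H)=\det(\Gamma_u\Gamma_u^T)$ is a rational function. We show that some $H^*$ is regular and has $\Delta(\cdot,H^*)\not\equiv0$.

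Let $H^*$ be the designed channel, with columns $\bb_{1c}/f_{1c}(\tau_k)$ for a generic $\bb$. Let $\mathbf B_i$ be the invertible matrix whose columns are the $\bb_{1c}$ of transmitter $i$. By Lemma~\ref{lem:bob}, every element of the kernel of $\Phi_{H^*}$ has $s_c=f_{1c}\eta_c$ with $\deg\eta_c<K$. With $\bm\eta_i$ collecting the $\eta_c$ of transmitter $i$, the kernel is given by $\mathbf B_1\bm\eta_1+\mathbf B_2\bm\eta_2=\mathbf 0$. It has dimension $NK$, so $H^*$ is regular. Moreover, the $\mathcal U_i(H^*)$ are exactly the artificial noise spaces in \eqref{eq:sig}. Lemma~\ref{lem:eve} now gives $\Delta(G,H^*)\ne0$ for some $G$.

It follows that almost every $H$ is regular and that $E|\log\Delta|<\infty$. Since $\Gamma_u$ and $\Gamma_v$ are bounded, $\kappa=1+\|\Psi\|$ satisfies $E\log\kappa<\infty$. Section~\ref{sec:rates} applies, with one coherence block as a channel use. It gives a sum s.d.o.f.\ of $2N(2N-K)/Q$, which proves Theorem~\ref{th:short}.

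\section{Conclusions}
We determined the s.d.o.f.\ region of one-hop MIMO networks with arbitrary message sets against an unknown static eavesdropper, when the legitimate channels are fast fading and the receivers have multiples of $N$ antennas. The same region is the limit for long eavesdropper coherence times. It equals the full CSIT region when $K=N$, and it attains the two-user bound $\frac{2N(2N-K)}{4N-K}$ of \cite{mu}. The cost of not knowing the eavesdropper's channel therefore depends on how fast that channel changes relative to the legitimate ones. We have not determined $\D_T$ for every finite $T$. In particular, our bounds do not meet at $T=1$. The scheme also relies on exact knowledge of the legitimate gains.

\begin{appendices}
\section{Proof of Lemma \ref{lem:eve}}\label{app:eve}
The matrix $\Gamma_u(G)$ represents the map $(\eta_c)_c\mapsto(\sum_cg_{ac}\pi_c\eta_c)_a$. It is continuous in $G$ and in the points, and it remains defined when points coincide.

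Fix distinct numbers $\xi_1,\ldots,\xi_\ell$. Run cyclically through $[\ell]$, and give the antennas consecutive runs $I_c$ of lengths $u_c$. Since $u_c\le\ell$, no run repeats an index. Since $\sum_cu_c\ge K\ell$, every index lies in at least $K$ runs. Place the points of $O_c$ at the numbers $\xi_k$ with $k\notin I_c$.

Identify a polynomial of degree less than $\ell$ with its values at $\xi_1,\ldots,\xi_\ell$. Then $\pi_c\eta_c$ ranges over all vectors supported on $I_c$. The map splits into $\ell$ blocks, and block $k$ consists of the columns $c$ of $G$ with $k\in I_c$. It has at least $K$ columns, so it has rank $K$ for every $G\in\mathcal G$. Thus $\Gamma_u(G)$ has full row rank on $\mathcal G$ for this placement. By continuity and compactness, the same holds for all nearby placements.

\section{Proof of Lemma \ref{lem:bob}}\label{app:bob}
It suffices to treat one receiver $j$. We drop the index $j$, except in $N_j$. If $e=Q$, then \eqref{eq:count} forces all $P_c$ to be empty, so assume $e<Q$. Let $\mathcal P\subset\R^Q$ be the space of values at $\tau_1,\ldots,\tau_Q$ of polynomials of degree less than $e$. Put $\mathbf z_\omega=(1/(\tau_k-\omega))_{k\in[Q]}$. Consider the family
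\begin{align}
\bb_c\otimes\mathbf z_\omega\quad(\omega\in P'_c),\qquad\quad \bm\beta_\omega\otimes\mathbf z_\omega\quad(\omega\in P''_c),\qquad c\in[MN].\label{eq:family}
\end{align}
Fix the vectors $\bb_c$ and $\bm\beta_\omega$ so that every subfamily of at most $N_j$ of them is independent. We first show that, for almost every choice of points, \eqref{eq:family} is independent modulo $\R^{N_j}\otimes\mathcal P$.

Take distinct evaluation points and $Q-e$ further distinct numbers, called locations. The vectors $\mathbf z_\xi$ of the locations $\xi$ are independent modulo $\mathcal P$. Indeed, a polynomial of degree less than $e$ plus a combination of the functions $1/(\tau-\xi)$ has a numerator of degree less than $Q$. It cannot vanish at $Q$ points unless it is zero.

List the points of $P'_1,P'_2,\ldots$ and then those of all the $P''_c$, and assign them cyclically to the locations. Since $|P'_c|\le Q-e$, no location receives two points of the same $P'_c$. By \eqref{eq:count}, no location receives more than $N_j$ points. The first factors in \eqref{eq:family} at each location are therefore independent, and so the whole family is independent modulo $\R^{N_j}\otimes\mathcal P$. This independence is witnessed by a nonzero minor, which is a rational function of the points. It therefore holds for almost every choice of points. Fix such a choice with all points distinct.

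Now use the constants $\epsilon\bm\beta_\omega$ in \eqref{eq:design}, with $\epsilon\neq0$. Write $s_c=\phi_cw_c$, where $\deg w_c<k_c$. Since $k_c-\deg f_c\le e$, partial fractions give
\begin{align}
\sum_c\hh_c(\tau;\bb)s_c(\tau)=\mathbf p(\tau)+\sum_c\sum_{\omega\in P_c}\gamma_\omega w_c(\omega)\frac{\bm\varrho_\omega}{\tau-\omega}.\label{eq:pf}
\end{align}
Here $\mathbf p$ is a vector polynomial of degree less than $e$, and the $\gamma_\omega$ are nonzero scalars. The residue directions are
\begin{align}
\bm\varrho_\omega=\bb_c+\epsilon\sum_{\omega'\in P''_c}\frac{\bm\beta_{\omega'}}{\omega-\omega'}\quad(\omega\in P'_c),\qquad\quad\bm\varrho_\omega=\bm\beta_\omega\quad(\omega\in P''_c).
\end{align}
As $\epsilon\to0$, the family $\bm\varrho_\omega\otimes\mathbf z_\omega$ tends to \eqref{eq:family}. For a small fixed $\epsilon\ne0$, it is therefore independent modulo $\R^{N_j}\otimes\mathcal P$ at the chosen $\bb$. Its minors are polynomials in $\bb$, so it is independent for almost every $\bb$. For such $\bb$, if \eqref{eq:pf} vanishes at all the $\tau_k$, then $w_c(\omega)=0$ for every $\omega\in P_c$. Hence $s_c(\omega)=0$.

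\section{Proof of Lemma \ref{lem:noise}}\label{app:noise}
Subtracting $\mathbf C\mathcal A$ and the known term from $\mathcal B$ leaves $\N_{\mathcal B}-\mathbf C\N_{\mathcal A}$. Therefore,
\begin{align}
I(U;\mathcal B|\mathcal A,V)&\le h(\mathcal B|\mathcal A,V)-h(\N_{\mathcal B})\le h(\N_{\mathcal B}-\mathbf C\N_{\mathcal A})-h(\N_{\mathcal B})\\
&=\sum_{t=1}^n\tfrac12E\log\det\big(\mathbf I+\mathbf C(t)\mathbf C(t)^T\big)\lesssim0.
\end{align}
The second claim follows from $I(U;\mathcal B|V)\le I(U;\mathcal A|V)+I(U;\mathcal B|\mathcal A,V)$.

\section{Proof of Lemma \ref{lem:redraw}}\label{app:redraw}
Let $a$ attain the minimum in the definition of $\Lambda$. In each coherence block, draw $g'_{ac}$ afresh from the conditional law of $g_{ac}$ given the other entries of that block's matrix. Add these draws to $\Omega$, which changes none of the quantities defined earlier. Let $\G'$ be $\G$ with $g_{ac}$ replaced by $g'_{ac}$. Let $Z'_a$ be the output of row $a$ of $\G'$, with fresh noise.

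The sequences $\G'$ and $\G$ have the same law, agree outside row $a$, and are jointly independent of $(\X,\H)$. Hence
\begin{align}
I(\X;Z'_a|\Z)\le I(\X;Z'_a|\Z_{-a})=I(\X;Z_a|\Z_{-a})=\Lambda.\label{eq:same}
\end{align}

Up to noise, $Z'_a-Z_a$ equals $(g'_{ac}-g_{ac})X^{(c)}$. To apply Lemma~\ref{lem:noise}, we need $E\log(1+1/|g'_{ac}-g_{ac}|)$ to be bounded. Let the density of $\G(t)$ be at most $F$ and supported in $[-B,B]^{KMN}$. Both constants are independent of the code, even after conditioning on no outage. Let $\psi(\gamma)$ be the density of the entries $\gamma$ other than $g_{ac}$. The conditional density of $g'_{ac}$ given $\gamma$ is at most $F/\psi(\gamma)$. So for every $y>0$,
\begin{align}
\Pr\big(|g'_{ac}-g_{ac}|\le y\big)\le\int_{\psi>0}\psi(\gamma)\frac{2yF}{\psi(\gamma)}\,d\gamma\le2yF(2B)^{KMN-1}.
\end{align}
This gives the required bound. Lemma~\ref{lem:noise} yields $I(\X;\tilde X^{(c)}|\Z,Z'_a)\lesssim0$. Together with \eqref{eq:same},
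\begin{align}
I(\X;\tilde X^{(c)}|\Z)\le I(\X;Z'_a|\Z)+I(\X;\tilde X^{(c)}|\Z,Z'_a)\lesssim\Lambda.
\end{align}
\end{appendices}

\end{document}
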